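# Freeness of pasting diagrams beyond frame-acyclicity: exact criteria and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic and Kessler proved that a complex with frame-acyclic molecules presents a polygraph, and Chanavat proved that it presents a homotopy polygraph. We give necessary and sufficient conditions for both conclusions, and a cell decomposition that needs no acyclicity hypothesis. Both conditions are strictly weaker than frame-acyclicity, and they differ from each other in dimension 4. This gives a non-unital polygraph that is not a homotopy polygraph. All three properties are undecidable for finite 4-dimensional regular directed complexes.

## 1. Introduction

We use the notation of [HK]. Throughout, $X$ is an oriented graded poset, or a directed complex (a presheaf on atoms) in the sense of [Cha]. A *molecule over $X$* is a morphism $U\to X$ from a molecule. Their isomorphism classes form a strict $\omega$-category $\mathit{Mol}/X$.

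A strict $\omega$-category $C$ is a *polygraph* if each skeleton $C_{\le n}$ is obtained from $C_{\le n-1}$ by a pushout of copies of the globe inclusion $\partial D_n\to D_n$. It is a *homotopy polygraph* if these squares are also pushouts of weak $(\infty,\omega)$-categories (see §4).

### Previous results

* Hadzihasanovic and Kessler [HK, Theorem 3.19], building on Steiner [St], proved that $\mathit{Mol}/X$ is a polygraph if $X$ has frame-acyclic molecules. They call this the apparently weakest acyclicity condition, and remark that "accidental" free examples beyond it can be engineered [HK, Comment 3.21]. The condition is automatic in dimension at most 3, and freeness can fail in dimension 4 [HK23, Example 126].
* Chanavat [Cha], adapting work of Campion [Cam], proved that under the same hypothesis $\mathit{Mol}/X$ is a homotopy polygraph. She deduced that all regular 3-polygraphs are homotopy polygraphs. This is the strongest previous result in this setting that I know.

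Both results give only a sufficient condition.

### New results

Let $K(U)$ be the classifying space of Campion's poset $\mathrm{Sd}(U)$ of proper subdivisions of a molecule $U$ (§4). It is empty exactly when $U$ is an atom. For a space $K$, put
$$D_n[K]=\partial D_n\sqcup_{K\times\partial D_n}(K\times D_n).$$
This is a $K$-indexed family of parallel $n$-cells. In particular $D_n[\varnothing]=\partial D_n$.

**Theorem A.** *For every $X$, the weak $(\infty,\omega)$-category $\mathit{Mol}/X$ is built from the empty one by a transfinite sequence of pushouts, one for each cell $[U\to X]$, along the map $D_n[K(U)]\to D_n$ with $n=\dim U$. As a strict $\omega$-category, it is presented by its atoms and $|\pi_0K(U)|-1$ relations for each non-atomic cell $[U\to X]$.*

For non-atomic $U$, let $\Gamma(U)$ be the finite graph whose vertices are the layerings of $U$ in its layering dimension and whose edges are interchanges of adjacent layers (§3).

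**Theorem B.** *Let $U$ range over the non-atomic molecules over $X$.*

1. *$\mathit{Mol}/X$ is a polygraph $\iff$ every $K(U)$ is connected $\iff$ every $\Gamma(U)$ is connected.*
2. *$\mathit{Mol}/X$ is a homotopy polygraph $\iff$ every $K(U)$ is contractible.*

**Theorem C.** *There are 4-dimensional molecules $W'$ and $W_m$ $(m\ge3)$, none of them frame-acyclic, such that:*

1. *$\mathit{Mol}/W'$ is a homotopy polygraph;*
2. *$K(W_m)\simeq S^{m-2}$, and $\mathit{Mol}/W_m$ is a polygraph but not a homotopy polygraph.*

The polygraph $\mathit{Mol}/W_3$ is non-unital, meaning that no generator has an identity as source or target. It is even regular [HK, Comment 3.20], so Chanavat's theorem on regular 3-polygraphs does not extend to dimension 4. It also refutes Henry's conjecture in the form stated in [Cam], namely that the pushouts assembling any non-unital computad are preserved by the inclusion into weak higher categories.

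**Theorem D.** *For finite 4-dimensional regular directed complexes $P$, the property "$\mathit{Mol}/P$ is a polygraph" is $\Pi^0_1$-complete. Being a homotopy polygraph and having frame-acyclic molecules are also undecidable.*

So no decidable condition on $P$ can replace the condition in Theorem B(1).

The sufficiency arguments in Theorem B develop those of [HK], [Cam] and [Cha]. The cycles in Theorem C lengthen the two-cell obstructions of [Fo] and [HK23].

## 2. Preliminaries

We identify a cell with its identities and write composition $\#_k$ in diagrammatic order. Let $\mathrm{Max}_{>k}U$ be the set of maximal elements of $U$ of dimension $>k$.

The *flow graph* $\mathscr F_kP$ has the elements of dimension $>k$ as vertices, with an edge $x\to y$ when $\Delta_k^+x\cap\Delta_k^-y\neq\varnothing$. For such elements, there is a *$k$-link* from $x$ to $y$ when $\operatorname{int}\partial_k^+x\cap\operatorname{int}\partial_k^-y\ne\varnothing$. Every edge is a link.

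The *frame dimension* of a molecule is the largest dimension of $\mathrm{cl}\{x\}\cap\mathrm{cl}\{y\}$ for distinct maximal $x,y$. A molecule is *frame-acyclic* if, for each submolecule $V$ of frame dimension $r$, the graph $\mathscr F_rV$ has no cycle of maximal elements.

A *$k$-layering* is a decomposition $U=U_1\#_k\cdots\#_kU_p$ with $|\mathrm{Max}_{>k}U_i|=1$ for all $i$. If $\dim U\le k$, we count the empty sequence as its $k$-layering.

We quote the following facts.

* **(F1)** [HK, §1 and Proposition 4.4; H]. Molecules are finite and have no nontrivial automorphisms. The boundary $\partial_k^\alpha U$ is a molecule of dimension $\min(k,\dim U)$. Morphisms of regular directed complexes are injective on each $\mathrm{cl}\{x\}$ and induce homomorphisms of flow graphs.
* **(F2)** [HK, Propositions 2.4, 2.12]. If $|\mathrm{Max}_{>k+1}U|\le1$, then $U$ has a $k$-layering. A $k$-layering is determined by its *word*, the order in which it lists $\mathrm{Max}_{>k}U$.
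* **(F3)** [HK, Proposition 4.6, Corollary 5.11]. Let $P$ be a regular directed complex. If its flow graphs are acyclic, it has frame-acyclic molecules. If it has no cycle of $k$-links for any $k$, every molecule over $P$ is injective.
* **(F4)** [H, Proposition 8.4.3; HK, §5]. Molecules of dimension at most 2 have acyclic flow graphs.
* **(F5)** [Cha, §2]. If $U$ is frame-acyclic and not an atom, then $K(U)$ is contractible.

We use (F5) only for Theorem C(1) and the homotopical part of Theorem D.

**Lemma 2.1.** *If $U=V\#_kV'$, then $\mathrm{Max}_{>k}U=\mathrm{Max}_{>k}V\sqcup\mathrm{Max}_{>k}V'$, and $\mathscr F_kU$ has no edge from $V'$ to $V$.*

*Proof.* The intersection $V\cap V'=\partial_k^-V'$ has dimension at most $k$, which gives the first claim. Suppose $z\in\Delta_k^+y\cap\Delta_k^-x$ gives an edge from $y\in V'$ to $x\in V$. Then $z\in\partial_k^-V'$, so $z$ is not an output face of any element of $V'$. But it is an output face of an element of $\mathrm{cl}\{y\}$. ∎

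Call a strict $\omega$-category $C$ *well graded* if:

* **(G1)** $\dim\partial_k^\alpha u=\min(k,\dim u)$ and $\dim(v\#_kw)=\max(\dim v,\dim w)$;
* **(G2)** there is a *size* function $|\cdot|:C\to\mathbb N$ with $|v\#_kw|>|v|$ whenever $\dim w>k$, and $|v\#_kw|>|w|$ whenever $\dim v>k$.

The category $\mathit{Mol}/X$ is well graded, the size of a cell being the cardinality of its shape. In §§3–4, $C$ denotes a well graded $\omega$-category.

A *$k$-cut* of $u$ is a triple $(k,v,w)$ with $u=v\#_kw$ and $\dim v,\dim w>k$. Any other binary decomposition is an instance of unitality. An *atom* is a cell with no cut; in $\mathit{Mol}/X$ this is the usual notion, by Lemma 2.1.

Atoms generate $C$, by induction on size, and they belong to every generating set. The generators of a polygraph form a minimal generating set [HK, Lemma 3.17]. So if $C$ is a polygraph, its generators are its atoms.

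The *factor* relation is the preorder generated by $v,w\le v\#_kw$. Proper factors have smaller size. An *ideal* is a set of cells closed under factors.

By the rigidity in (F1), each pasting decomposition of the shape $U$ of a cell $u\in\mathit{Mol}/X$ lifts uniquely to a decomposition of $u$. Hence the invariants of $u$ defined below depend only on $U$.

## 3. The strict criterion

Let $\pi(u)$ be the set of cuts of $u$ modulo the equivalence relation generated by the following moves, imposed whenever both sides are cuts:
$$(j,\ a\#_jb,\ c)\sim(j,\ a,\ b\#_jc),\tag{A}$$
$$(j,\ a\#_la',\ b\#_lb')\sim(l,\ a\#_jb,\ a'\#_jb')\qquad(j<l).\tag{I}$$

**Proposition 3.1.** *$C$ is a polygraph if and only if $|\pi(u)|=1$ for every non-atomic $u$.*

*Proof.* Assume the condition. Suppose given a strict functor $h:C_{\le n-1}\to M$ and, for each $n$-dimensional atom $a$, a cell $h(a)$ of dimension at most $n$ with the required boundaries. We extend $h$ to $n$-dimensional cells $u$ by induction on size, so that $h$ preserves the boundaries of $u$ and all decompositions $u=v\#_kw$.

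For non-atomic $u$, choose a cut and put $h(u)=h(v)\#_kh(w)$. This composite is defined by induction. It is invariant under (A) and (I), by induction and the axioms of $M$, so it is independent of the cut. The boundary axioms show that $h$ preserves the boundaries of $u$. Unitality then handles the decompositions that are not cuts. The extension is unique because atoms generate. Thus $C$ is a polygraph.

Conversely, let $C$ be a polygraph and $u$ a non-atomic cell of dimension $n$. Put
$$\widetilde C=(C_{\le n}\setminus\{u\})\sqcup\pi(u),$$
and let $p:\widetilde C\to C_{\le n}$ send $\pi(u)$ to $u$ and fix the other cells. Set $\partial_k^\alpha x=\partial_k^\alpha p(x)$ for $k<n$, and $\partial_k^\alpha x=x$ for $k\ge n$.

For $k$-composable $x,y$, define $x\#_ky$ by unitality if one of them has dimension at most $k$. Otherwise let it be $px\#_kpy$, unless this equals $u$, in which case let it be the class of the cut $(k,px,py)$.

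The boundary and unit axioms are immediate. Associativity and interchange hold after applying $p$, so only instances lying over $u$ need checking.

* An instance of $\#_j$-associativity reduces to unitality if one of its three cells has dimension at most $j$. Otherwise it is (A).
* An instance of interchange reduces to unitality if one of the two triples in (I) is not a cut. Otherwise it is (I).

So $\widetilde C$ is a strict $\omega$-category and $p$ is a functor. By freeness, $p$ has a section $\sigma$. For every cut $(k,v,w)$ of $u$, the cell $\sigma(u)=\sigma(v)\#_k\sigma(w)$ is the class of that cut. Hence all cuts are equivalent. ∎

Now suppose that two consecutive layers of a $k$-layering have composite $A\#_{k-1}B$ with $\dim A,\dim B>k$. By (F2), this composite has exactly two $k$-layerings:
$$(A\#_{k-1}\partial_k^-B,\ \ \partial_k^+A\#_{k-1}B),\qquad(\partial_k^-A\#_{k-1}B,\ \ A\#_{k-1}\partial_k^+B).$$
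Replacing one by the other is a *flip*.

The *layering dimension* of a non-atomic molecule $U$ is the largest $k$ with $|\mathrm{Max}_{>k}U|\ge2$. For this $k$, let $\Gamma(U)$ be the graph of $k$-layerings and flips. It is nonempty by (F2). We identify layerings with their words.

**Lemma 3.2.** *Let $U=V\#_jV'$ with $j\le k$, and let $\lambda,\mu$ be $k$-layerings of $V,V'$. Then $\lambda\mu$ is a $k$-layering of $U$, whose flip class depends only on those of $\lambda$ and $\mu$. If $j<k$, every shuffle of $\lambda$ and $\mu$ is a $k$-layering in that class.*

*Proof.* The case $j=k$ is clear, so let $j<k$. Given a shuffle, paste each layer of one factor, along $\#_j$, with the $k$-boundary reached so far in the other factor. By interchange this gives a $k$-layering of $U$.

Two shuffles related by an adjacent transposition differ in two layers with composite $A\#_jB$, where $A$ is a layer of $V$ and $B$ is a layer of $V'$. This is a flip, since for $j<k-1$
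$$A\#_jB=(A\#_j\partial_{k-1}^-B)\#_{k-1}(\partial_{k-1}^+A\#_jB).$$

Finally, a flip of $\lambda$ remains a flip after pasting with a molecule $Z$ of dimension at most $k$. Indeed, $(A\#_{k-1}B)\#_jZ$ equals $A\#_{k-1}(B\#_{k-1}Z)$ if $j=k-1$, and equals $(A\#_jZ)\#_{k-1}(B\#_j\partial_{k-1}^+Z)$ otherwise. The argument for $\mu$ is symmetric. ∎

**Proposition 3.3.** *Let $U$ be a non-atomic molecule.*

1. *If $\Gamma(U)$ is connected, then $|\pi(U)|=1$.*
2. *The converse holds if $\Gamma(V)$ is connected for every non-atomic proper submolecule $V$.*

*Proof.* Let $k$ be the layering dimension. By Lemma 2.1, $U$ has $j$-cuts only for $j\le k$. By Lemma 2.1 and (F2), all factors in a decomposition of $U$ using $\#_j$ with $j\le k$ have $k$-layerings.

(1) The cuts between consecutive layers of one $k$-layering are equivalent by (A). Two layerings related by a flip share a cut if they have at least three layers. If they have two layers, both cuts are equivalent to $(k-1,A,B)$ by (I). Every $k$-cut refines to a layering, so all $k$-cuts are equivalent.

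Now take a cut $(j,V,V')$ with $j<k$. The $k$-layerings of $V$ and $V'$ have at least two layers in total. So we can write $V=a\#_ka'$ and $V'=b\#_kb'$, allowing units, with both $a\#_jb$ and $a'\#_jb'$ of dimension $>k$. By (I), the cut is equivalent to a $k$-cut.

(2) Send a cut $(j,V,V')$ to the component of $\lambda\mu$ in $\Gamma(U)$, where $\lambda,\mu$ are $k$-layerings of $V,V'$. Each factor either has layering dimension $k$ or has just one $k$-layering. So this is well defined, by the hypothesis and Lemma 3.2. Every component is attained.

The two sides of (A) give the same word. For (I), choose layerings $\alpha,\alpha',\beta,\beta'$ of $a,a',b,b'$. The two sides give $\alpha\alpha'\beta\beta'$ and $\alpha\beta\alpha'\beta'$, which are both shuffles of $\alpha\alpha'$ and $\beta\beta'$. By Lemma 3.2 we obtain a surjection $\pi(U)\to\pi_0\Gamma(U)$. ∎

By Propositions 3.1 and 3.3 and induction on size, $\mathit{Mol}/X$ is a polygraph exactly when every $\Gamma(U)$ is connected. Lemma 4.2 will complete Theorem B(1).

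## 4. The cell decomposition and the homotopical criterion

### 4.1. Setting

Let $\Theta$ be Joyal's category of globular pasting schemes, taken skeletal. We use the following standard facts [Be; BR].

* Each $\theta\in\Theta$ is a polygraph, free on a finite globular set of *generators*. It is well graded, by counting the generators occurring in a cell. It has a cell $\top$ of which every cell is a factor.
* The factors of $c\in\theta$ form a subobject $\theta_c\in\Theta$ with top cell $c$. It is a globe exactly when $c$ is a generator.
* Collapsing a maximal generator of dimension $j>0$, by pushout along $D_j\to D_{j-1}$, gives another object of $\Theta$. This deletes a leaf of the corresponding tree. Composites of collapses are called *degeneracies*. They are surjective and preserve $\top$.
* Every map in $\Theta$ is a degeneracy followed by an injection. Every element of a presheaf of sets on $\Theta$ is uniquely a degeneracy of a nondegenerate element (the Eilenberg–Zilber property).

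Let $\mathcal P$ be the $\infty$-category of presheaves of spaces on $\Theta$, and $NC\in\mathcal P$ the nerve of $C$. The *spine* $\mathrm{Sp}\,\theta\subseteq\theta$ is the union of the globes of the generators.

Localising $\mathcal P$ at the spine inclusions gives flagged $(\infty,\omega)$-categories, the setting of [Cam; Cha]. Complete ones are obtained by also inverting the maps
$$J_k=D_k\sqcup_{D_{k+1}}\Sigma^k[3]\sqcup_{D_{k+1}}D_k\longrightarrow D_k,$$
where $J_k$ collapses the suspended edges $02$ and $13$ [Re; BSP]. Below, *local* may refer to either localisation. The proofs work for both, and also for $(\infty,q)$-categories with $q\ge\dim C$. The nerve $NC$ is local, because by (G1) its invertible cells are identities.

### 4.2. Subdivisions

**Lemma 4.1.** *A map $d:\theta\to C$ is nondegenerate exactly when it preserves dimensions of cells. Taking the nondegenerate part $d\mapsto\bar d$ is a reflection of $\Theta/C$ onto its nondegenerate objects. Morphisms between nondegenerate objects are injective.*

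*Proof.* The map $d$ factors through a collapse exactly when it lowers the dimension of a maximal generator. If it lowers none, then by (G1) it preserves the dimensions of all generators, and hence of all cells. This proves the first claim. A morphism between nondegenerate objects therefore preserves dimensions, so it is injective.

Suppose $d=eg$ with $e$ nondegenerate. Write $g=is$ with $s$ a degeneracy and $i$ injective. Then $ei$ preserves dimensions, so $d=(ei)s$ is the Eilenberg–Zilber decomposition of $d$. Thus $g$ factors through $d\to\bar d$, uniquely since $s$ is surjective. ∎

Let $u\in C$ have dimension $n$. Following [Cam; Cha], let $\mathrm{Sd}^\triangleleft(u)$ be the full subcategory of $\Theta/C$ on the nondegenerate $d:\theta_d\to C$ with $d(\top)=u$.

By (G2), such a $d$ sends every cell other than $\top$ to a proper factor of $u$. Hence morphisms in $\mathrm{Sd}^\triangleleft(u)$ preserve $\top$, and the globe $0:D_n\to C$ classifying $u$ is initial. No other object maps to $0$, since injections preserve cuts. Put
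$$\mathrm{Sd}(u)=\mathrm{Sd}^\triangleleft(u)\setminus\{0\},$$
and let $K(u)$ be its classifying space.

**Lemma 4.2.** $\pi_0K(u)\cong\pi(u)$.

*Proof.* A cut of $u$ is an object of $\mathrm{Sd}(u)$ whose domain is a pasting of two globes. A morphism from it to $d$ is a cut of $\top\in\theta_d$ lying over it. Every $d\in\mathrm{Sd}(u)$ receives such a morphism.

All cuts of $\top$ are equivalent, by Proposition 3.1 applied to $\theta_d$, and $d$ preserves cuts and moves. So $d$ determines a class in $\pi(u)$, and this class is constant along morphisms.

Conversely, the three or four cells in a move define a map $e:\theta\to C$ with $e(\top)=u$. Both cuts in the move map to $\bar e$, so they lie in the same component. ∎

This completes the proof of **Theorem B(1)**.

### 4.3. Attaching one cell

For an ideal $S$, let $N_S\subseteq NC$ consist of the maps $d$ with $d(\top)\in S$. Let $\Lambda\theta\subseteq\theta$ be the subpresheaf given by the ideal $\theta\setminus\{\top\}$. Thus $\Lambda D_n=\partial D_n$.

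Suppose that $u\notin S$ and that all proper factors of $u$ lie in $S$. Put $S'=S\cup\{u\}$ and $n=\dim u$.

**Lemma 4.3.** *In $\mathcal P$, the inclusion $N_S\to N_{S'}$ is a pushout of*
$$\operatorname*{colim}_{d\in\mathrm{Sd}^\triangleleft(u)}\Lambda\theta_d\longrightarrow\operatorname*{colim}_{d\in\mathrm{Sd}^\triangleleft(u)}\theta_d .$$

*Proof.* Evaluate at $\tau\in\Theta$. Let $E$ be the set of maps $e:\tau\to C$ with $e(\top)=u$, so that $N_{S'}(\tau)=N_S(\tau)\sqcup E$. By Lemma 4.1 we have, naturally in $d$,
$$\theta_d(\tau)=\Lambda\theta_d(\tau)\sqcup\coprod_{e\in E}\mathrm{Hom}(\bar e,d).$$
The colimit of a corepresentable functor is contractible, so the second summand has colimit $E$. ∎

**Lemma 4.4.** *If $\theta$ is not a globe, then $\Lambda\theta\to\theta$ is a local equivalence.*

*Proof.* Induct on the number of cells of $\theta$, and take $C=\theta$. The generators form an ideal, whose subpresheaf is $\mathrm{Sp}\,\theta$. Adjoin the remaining cells $c\ne\top$ in order of size.

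The category $\mathrm{Sd}^\triangleleft(c)$ has the terminal object $\theta_c$. By Lemma 4.3, each step is therefore a pushout of $\Lambda\theta_c\to\theta_c$, which is a local equivalence by induction. So $\mathrm{Sp}\,\theta\to\Lambda\theta$ is a local equivalence, and we conclude by two-out-of-three. ∎

**Proposition 4.5.** *The inclusion $N_S\to N_{S'}$ is a local equivalence followed by a pushout of $D_n[K(u)]\to D_n$.*

*Proof.* Work in the category of objects under $N_S$, and put $F(d)=N_S\sqcup_{\Lambda\theta_d}\theta_d$. By Lemma 4.3, $N_{S'}$ is the colimit of $F$ over $\mathrm{Sd}^\triangleleft(u)$. Let $M$ be its colimit over $\mathrm{Sd}(u)$. By Lemma 4.4, $N_S\to M$ is a local equivalence.

Since $\mathrm{Sd}^\triangleleft(u)$ is the left cone on $\mathrm{Sd}(u)$, the colimit decomposes as
$$N_{S'}=M\sqcup_{K(u)\otimes F(0)}F(0),$$
where $K(u)\otimes F(0)$ is the colimit of the constant diagram. Now $F(0)=N_S\sqcup_{\partial D_n}D_n$, so $K(u)\otimes F(0)=N_S\sqcup_{\partial D_n}D_n[K(u)]$. Hence $N_{S'}=M\sqcup_{D_n[K(u)]}D_n$. ∎

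**Proof of Theorem A.** Well-order the cells compatibly with size. Initial segments are ideals, so Proposition 4.5 gives the first claim.

For the second, apply the left adjoint of the fully faithful functor $N$. It inverts spine inclusions and sends $D_n[K]$ to a family of parallel $n$-cells indexed by $\pi_0K$. Each step therefore adds a generator if $K$ is empty, and otherwise identifies a family of $|\pi_0K|$ parallel cells. ∎

### 4.4. Proof of Theorem B(2)

Let $S_n$ be the ideal consisting of the cells of dimension $<n$ and the atoms of dimension $n$. By Lemma 4.3, $N_{S_n}$ is obtained from $NC_{\le n-1}$ by attaching one globe for each such atom. So a polygraph $C$ is a homotopy polygraph exactly when all the maps
$$N_{S_n}\longrightarrow NC_{\le n}\tag{$*$}$$
are local equivalences.

Suppose $K(u)$ is contractible for every non-atomic $u$. Then $C$ is a polygraph by Proposition 3.1 and Lemma 4.2. Adjoining the non-atomic $n$-cells in order of size shows, by Proposition 4.5, that $(*)$ is a local equivalence.

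For the converse, suppose $(*)$ is a local equivalence, and fix a non-atomic $u$ of dimension $n$. Replace $C$ by $C_{\le n}$. We construct a homotopical analogue of $\widetilde C$.

**Construction.** For $e\in\mathrm{Sd}^\triangleleft(u)$, let $\kappa(e)$ be the nerve of the comma category $e\downarrow\mathrm{Sd}(u)$. This is contravariant in $e$. It equals $K(u)$ for $e=0$ and is contractible otherwise.

For nondegenerate $d:\theta\to C$, put
$$y(d)=\prod_{c\in\theta,\ d(c)=u}\kappa(d|_{\theta_c}).$$
A morphism $g:d'\to d$ restricts to morphisms $d'|_{\theta'_c}\to d|_{\theta_{g(c)}}$, and these make $y$ contravariant. Extend $y$ to $\Theta/C$ by $y(d)=y(\bar d)$, using Lemma 4.1. Then $y$ inverts degeneracies.

The presheaf $y$ corresponds to a map $\mathcal Y\to NC$ in $\mathcal P$. For $Z\to NC$, write $y(Z)=\mathrm{Map}_{/NC}(Z,\mathcal Y)$. This takes colimits to limits.

**The object $\mathcal Y$ is local.** Since $NC$ is local, it suffices to show that $y$ inverts the generating maps over $NC$.

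First let $d:\theta\to C$ be nondegenerate. The spine is glued from globes along globes of dimension $<n$, on which $y$ is a point. So $y(\mathrm{Sp}\,\theta)$ is the product of those factors of $y(d)$ that are indexed by generators. The map $y(d)\to y(\mathrm{Sp}\,\theta)$ is the projection. The omitted factors are contractible, so it is an equivalence.

Next let $d$ factor through a collapse $\theta\to\theta'$. The collapse merges a maximal $j$-dimensional generator with its source and target, and is bijective on the other generators. Hence $\mathrm{Sp}\,\theta\to\mathrm{Sp}\,\theta'$ is a pushout of the degeneracy $D_j\to D_{j-1}$. So $y$ inverts both this map and $\theta\to\theta'$. By induction, $y$ inverts every spine inclusion.

Finally, all five terms of the zigzag defining $J_k$ map to $D_k$ by degeneracies. So $y$ inverts $J_k\to D_k$.

**Conclusion.** The ideal $S_n$ does not contain $u$, so $y$ is a point on every element of $N_{S_n}$. Thus $(*)$ lifts to $\mathcal Y$. Since $(*)$ is a local equivalence and $\mathcal Y$ and $NC$ are local, $\mathcal Y\to NC$ has a section.

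On $\mathrm{Sd}^\triangleleft(u)$ we have $y=\kappa$, so the section gives a natural transformation $*\to\kappa$. By naturality, the composite
$$K(u)\simeq\operatorname*{colim}_{\mathrm{Sd}(u)^{op}}*\longrightarrow\operatorname*{colim}_{\mathrm{Sd}(u)^{op}}\kappa\longrightarrow\kappa(0)=K(u)$$
factors through a point. The first arrow is an equivalence because $\kappa(e)$ is contractible for $e\neq0$. The second is the standard equivalence $\operatorname{hocolim}_e|e\downarrow\mathcal A|\to|\mathcal A|$, valid for any small category $\mathcal A$. Hence $K(u)$ is contractible. ∎

## 5. Examples

### 5.1. Construction

Let $Z$ be an $n$-dimensional molecule and $G\sqsubseteq Z$ a round $n$-dimensional submolecule. In a pasting expression for $Z$, one may substitute for $G$ any molecule with the same $(n-1)$-boundaries. Substituting the atom $G\Rightarrow G$ gives a molecule $Z\langle G\rangle$.

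This molecule is $Z$ with the atom glued on along its input boundary. Its input $n$-boundary is $Z$. Its output $n$-boundary is $Z$ with $\operatorname{int}G$ replaced by a new *copy*, so it is again isomorphic to $Z$.

If each of $G,G'$ is disjoint from the interior of the other, then
$$Z\langle G\rangle\#_nZ\langle G'\rangle\cong Z\langle G'\rangle\#_nZ\langle G\rangle,\tag{5.1}$$
since both sides are $Z$ with the two atoms glued on.

**Dimension 2.** Fix $m\ge2$ and put $l=2m-3$. Let $H$ be either a point, or a 2-dimensional molecule whose input and output 1-boundaries are single edges $\epsilon,\epsilon'$. The second case is needed only in §6. Put $v=\partial_0^-H$ and $v'=\partial_0^+H$.

Add vertices $s,t$, edges
$$f_0,\dots,f_l:s\to v,\qquad g_0,g_1:v'\to t,\qquad e,e':s\to t,$$
and 2-cells
$$B:e\Rightarrow f_0\epsilon g_0,\quad L_j:f_{j-1}\Rightarrow f_j,\quad R:g_0\Rightarrow g_1,\quad T:f_l\epsilon'g_1\Rightarrow e'.$$
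Omit $\epsilon,\epsilon'$ if $H$ is a point. These form the molecule
$$Z=B\ \#_1\ \big((L_1\#_1\cdots\#_1L_l)\#_0H\#_0R\big)\ \#_1\ T.$$

Call $R,B,L_1,\dots,L_l,T$ the *sites*, and number them $z_0,\dots,z_{2m-1}$ in this order, with indices modulo $2m$. Consecutive sites share exactly one edge, and other pairs share none. For $1\le i\le m$, put
$$A_i=\mathrm{cl}\{z_{2i-1},z_{2i}\},\qquad A_i'=\mathrm{cl}\{z_{2i-2},z_{2i-1}\},\qquad E_i=A_i\cup A_i'.$$
Explicitly, $E_1=B\#_1(L_1\#_0\epsilon\#_0R)$ and $E_m=(L_l\#_0\epsilon'\#_0R)\#_1T$. The other $E_i$ are composites of three consecutive $L_j$.

By interchange, $A_i,A_i'\sqsubseteq E_i\sqsubseteq Z$. All these molecules are round, since their input and output paths meet only at the endpoints. The interior of each consists of its sites and the edges shared by two of them. In particular $\operatorname{int}E_i=\operatorname{int}A_i\cup\operatorname{int}A_i'$.

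**Dimension 3.** Put
$$Y=Z\langle A_1\rangle\#_2\cdots\#_2Z\langle A_m\rangle\ \#_2\ Z\langle A_1'\rangle\#_2\cdots\#_2Z\langle A_m'\rangle .$$
Let $a_i,b_i$ be the 3-dimensional elements attached to $A_i,A_i'$ respectively. In $Y$, each site has a first, a middle and a last copy. Each edge shared by two sites has a first and a last copy.

By (5.1), the first $m$ factors commute with each other, and so do the last $m$. So we can make $Z\langle A_i\rangle$ and $Z\langle A_i'\rangle$ adjacent. Their composite is the result of substituting
$$V_i:=E_i\langle A_i\rangle\#_2E_i\langle A_i'\rangle=\mathrm{cl}\{a_i,b_i\}$$
for $E_i$ in $Z$. Hence $V_i\sqsubseteq Y$.

The molecule $V_i$ is round, because $E_i$ is round and
$$\partial_2^-V_i\cap\partial_2^+V_i=E_i\setminus(\operatorname{int}A_i\cup\operatorname{int}A_i')=\partial E_i .$$
Its interior consists of $a_i$, $b_i$ and the middle copy of $z_{2i-1}$. This is disjoint from $V_j$ for $j\ne i$.

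**Dimension 4.** Put
$$W_m(H)=Y\langle V_1\rangle\#_3\cdots\#_3Y\langle V_m\rangle,$$
with 4-dimensional elements $x_1,\dots,x_m$, indexed modulo $m$. By (5.1), all $m!$ orders of the $x_i$ are 3-layerings.

Let $W_m$ be the case where $H$ is a point. Then $W_m=\mathrm{cl}\{x_1,\dots,x_m\}$.

Define $W'$ like $W_2$, except that the first factor is obtained by substituting the atom $(E_1\Rightarrow E_1)\Rightarrow V_1$ for $V_1$ in $Y$. In $W'$, the element $x_1$ has a single input face $c$, which has the same 2-boundaries as $x_1$. This follows the suggestion in [HK, Comment 3.21].

For $y\notin H$ of dimension at least 2, both $\partial_2^\pm y$ are copies of the same one of $\mathrm{cl}\{z_j\}$, $A_i$, $A_i'$, $E_i$. Call it the *support* of $y$.

### 5.2. The molecules over the examples

**Lemma 5.1.** *In $W_m(H)$ and $W'$:*

1. *There are no $k$-links for $k\ge3$.*
2. *The graph $\mathscr F_2$ contains the cycle $x_1\to\cdots\to x_m\to x_1$. Every cycle of 2-links runs around this cycle, except that in $W'$ the element $c$ may replace $x_1$.*
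3. *If $H$ is a point, there are no cycles of 0-links or of 1-links.*

*Proof.* (1) The interior of $\partial_3^+x_i$ meets no $\partial_3^-x_j$.

(2) The elements of $\operatorname{int}\partial_2^\pm y$, for $\dim y\ge3$, are copies of sites and of shared edges. First copies occur only on input sides, and last copies only on output sides. So every 2-link passes through a middle copy of a site.

Consequently, copies of $a_i$ have no incoming 2-links and copies of $b_i$ have no outgoing ones. The only middle copy in $\partial_2^+x_i$ is that of $z_{2i}$, and the only one in $\partial_2^-x_i$ is that of $z_{2i-2}$. The claim follows.

(3) For 0-links, use the order $s<v<t$. For 1-links, assign height $-1$ to $e$, height $0$ to $v$, height $j$ to the copies of $f_j$ and $g_j$, and height $2m$ to $e'$.

A support containing $B$ has input $e$. A support containing $T$ has output $e'$. Any other support goes from $f_j$ to $f_{j'}$ with $j<j'$, or from $g_0$ to $g_1$. In each case, all of $\operatorname{int}\partial_1^-y$ is lower than all of $\operatorname{int}\partial_1^+y$. This excludes cycles. ∎

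**Lemma 5.2.** *Let $W$ be $W_m$ or $W'$, and let $\varphi:U\to W$ be a molecule over $W$.*

1. *If $W=W'$ and the image contains $c$ and $x_2$, then it contains $x_1$.*
2. *Either $\varphi$ is an isomorphism or its image has acyclic flow graphs.*

*Proof.* By Lemma 5.1, the 3-skeleton of $W$ has no cycles of links. By (F3), $\varphi$ is injective on $U^-=\partial_3^-U$ and on $U^+=\partial_3^+U$.

(1) Suppose the image misses $x_1$. Then an element $\tilde c$ over $c$ is maximal in $U$, so it lies in $U^-$. Let $U_1$ be the first layer of a 3-layering of $U$. Its 4-dimensional element $\tilde x$ lies over $x_2$, and $\partial_3^-\tilde x\subseteq U^-\subseteq U_1$.

Injectivity on $U^-$ gives a cycle $\tilde c\to\tilde x\to\tilde c$ in $\mathscr F_2U_1$. But $U_1$ has a 2-layering by (F2), and $\tilde c,\tilde x$ lie in different layers. This contradicts Lemma 2.1.

(2) Suppose a flow graph of the image has a cycle. By Lemma 5.1 and (1), the image contains every $x_i$. Since $\mathscr F_3W$ has no edges, neither does $\mathscr F_3U$. Hence $\partial_3^\pm y\subseteq U^\pm$ for every 4-dimensional $y\in U$.

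Suppose two elements lie over the same $x_i$. By injectivity on $U^-$, they share an input face $z$. A 3-layering gives a decomposition $U=V\#_3V'$ separating them. Then $z\in V\cap V'=\partial_3^+V$, although $z$ is an input face of an element of $V$. This is impossible, so exactly one element $y_i$ lies over each $x_i$.

The inverses of the isomorphisms $\mathrm{cl}\{y_i\}\to\mathrm{cl}\{x_i\}$ agree on overlaps, because overlaps lie in the input boundaries and $\varphi$ is injective on $U^-$. They glue to a section $\sigma:W\to U$. Its image is closed and contains all 4-dimensional elements.

Any other maximal element $z\in U$ lies in both $U^-$ and $U^+$. The element $\sigma\varphi(z)$ lies in the boundary of some $y_i$, hence in $U^-$ or $U^+$. By injectivity, $z=\sigma\varphi(z)$. So $\sigma$ is surjective and $\varphi$ is an isomorphism. ∎

### 5.3. Proof of Theorem C

Let $W$ be $W_m$ or $W'$. Its maximal elements are the $x_i$. Its frame dimension is 2, and the $x_i$ form a cycle in $\mathscr F_2W$. So $W$ is not frame-acyclic.

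A $j$-cut of $W$ divides the $x_i$ into two nonempty sets. The closures of consecutive $x_i$ share a 2-dimensional element, so $j\ge2$. The cycle and Lemma 2.1 exclude $j=2$. Thus the domain of every object of $\mathrm{Sd}(W)$ is a $\#_3$-string of 4-globes.

In other words, $\mathrm{Sd}(W)$ consists of the decompositions $W=U_1\#_3\cdots\#_3U_p$ into $p\ge2$ factors of dimension 4, ordered by refinement. Each $U_i$ is the union of its input 3-boundary and the closures of its 4-dimensional elements. So a decomposition is determined by the induced ordered partition of $\{x_1,\dots,x_m\}$.

For $W_m$, all ordered partitions occur. Those with at least two blocks correspond to nonempty chains of nonempty proper subsets. So $\mathrm{Sd}(W_m)$ is the face poset of the barycentric subdivision of $\partial\Delta^{m-1}$, and
$$K(W_m)\simeq S^{m-2}.$$

For $W'$, the first factor contains $c$. By Lemma 5.2(1), only the partition $(x_1,x_2)$ occurs, so $K(W')$ is a point.

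By Lemma 5.2(2) and (F3), every other non-atomic molecule $U$ over $W$ factors through a complex with frame-acyclic molecules. Thus $K(U)$ is connected, by [HK, Theorem 3.19] and Theorem B(1). For $m\ge3$, the sphere $S^{m-2}$ is connected and not contractible, so Theorem B gives C(2). By (F5), these $K(U)$ are even contractible, so Theorem B also gives C(1). ∎

**Remark.** Theorems A and B of [Cam] are stated for all torsion-free complexes in the sense of [Fo]. The torsion axiom constrains pairs of generators, whereas the obstruction in $W_3$ involves three, and $W_3$ appears to be torsion-free. If it is, those statements need an additional hypothesis excluding longer cycles, as frame-acyclicity does in [Cha]. I neither prove nor use this.

## 6. Undecidability

**Lemma 6.1.** *The following problem is $\Sigma^0_1$-hard. Given a finite regular directed complex $Q$ of dimension at most 2 and distinct parallel edges $\epsilon,\epsilon'$, decide whether $\mathit{Mol}/Q$ has a 2-cell $\epsilon\Rightarrow\epsilon'$.*

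*Proof.* The word problem for finitely presented semigroups is $\Sigma^0_1$-complete [Po]. Add generators for the prefixes of all words involved, and eliminate relations between single generators. We may then assume that every relation has the form $ab=c$, and that the question is whether two distinct generators $a_0,a_1$ are equal.

Let $Q$ have vertices $1,\dots,5$, and an edge $(i,a,j):i\to j$ for each generator $a$ and all $i\ne j$. For each relation $ab=c$ and all distinct $i,j,k$, add a 2-cell
$$(i,a,j)(j,b,k)\Rightarrow(i,c,k)$$
and one in the reverse direction. This is a regular directed complex. Put $\epsilon=(1,a_0,2)$ and $\epsilon'=(1,a_1,2)$.

A 1-layering of a 2-cell $\epsilon\Rightarrow\epsilon'$ gives a derivation of $a_1$ from $a_0$, by forgetting the vertices.

Conversely, draw a derivation in the plane. Start with one edge, and at each step attach a triangle along the current upper boundary path. The resulting graph is planar and loopless, so it has a proper 5-colouring. After permuting colours, the initial edge runs from colour 1 to colour 2. The vertices of each triangle have distinct colours, so the coloured derivation defines a 2-cell $\epsilon\Rightarrow\epsilon'$ of $\mathit{Mol}/Q$. ∎

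For 2-dimensional $H$, the closed subset $\mathrm{cl}\{x_1,x_2\}\subseteq W_2(H)$ does not depend on $H$, and it meets $H$ in $\mathrm{cl}\{\epsilon,\epsilon'\}$. Given $(Q,\epsilon,\epsilon')$, put
$$P=\mathrm{cl}\{x_1,x_2\}\cup_{\mathrm{cl}\{\epsilon,\epsilon'\}}Q .$$
This is a finite 4-dimensional regular directed complex, computable from $(Q,\epsilon,\epsilon')$.

**Proposition 6.2.** *If $\mathit{Mol}/Q$ has a 2-cell $\epsilon\Rightarrow\epsilon'$, then $\mathit{Mol}/P$ is not a polygraph. Otherwise $P$ has frame-acyclic molecules.*

*Proof.* A 2-cell $H\to Q$ from $\epsilon$ to $\epsilon'$ extends to a morphism $W_2(H)\to P$. The graph $\Gamma(W_2(H))$ has two vertices. An edge would require a 2-cut separating $x_1$ from $x_2$, which Lemmas 2.1 and 5.1(2) forbid. By Theorem B(1), $\mathit{Mol}/P$ is not a polygraph.

Now suppose there is no such 2-cell.

*Step 1: no molecule $U\to P$ has both $x_1$ and $x_2$ in its image.*

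Fix a site. We claim that the three sets $U$, $\partial_2^-U$, $\partial_2^+U$ either all contain an element over a copy of that site, or none does. For atoms this follows from the description of supports. It is preserved by $\#_k$ for $k\le1$, since the 2-boundaries of the pasting are the unions of those of the factors. It is preserved for $k\ge2$, since the factors share a 2-boundary and each 2-boundary of the pasting is a 2-boundary of a factor. This proves the claim.

Suppose the image contains $x_1$ and $x_2$. Then $\partial_2^-U$ has elements over copies of both $B$ and $T$. A 1-layering of $\partial_2^-U$ gives a sequence of directed paths in $P$, each obtained from the previous one by applying a 2-cell.

The only path containing $e$ is $e$ itself, and $e$ is not an output face of any 2-cell. So a copy of $B$ is applied at the first step and at no other. Dually, a copy of $T$ is applied at the last step and at no other.

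The paths in between have the form $f\,p\,g$, where $f$ and $g$ are copies of edges $f_i$ and $g_j$, and $p$ is a path in $Q$. Each intermediate step changes $f$, changes $g$, or applies a 2-cell of $Q$ to $p$. Initially $p=\epsilon$ and finally $p=\epsilon'$. This gives a 2-cell $\epsilon\Rightarrow\epsilon'$ in $\mathit{Mol}/Q$, a contradiction.

*Step 2: no molecule $V\to P$ has a cycle of maximal elements in any $\mathscr F_rV$.*

Such a cycle maps to a closed walk in $\mathscr F_rP$. For $r\ge2$, this is excluded by Lemma 5.1 and Step 1. For $r\in\{0,1\}$, the closed walk stays in $Q$, for the following reasons.

* Let $r=0$. Every element of positive dimension outside $Q$ has 0-source $s$ or 0-target $t$. So it has no incoming edge or no outgoing edge.
* Let $r=1$. Elements whose support contains $B$ have no incoming edge, and those whose support contains $T$ have no outgoing edge. Since $m=2$, the remaining vertices outside $Q$ are copies of $L_1$ and $R$. They receive edges only from elements whose support contains $B$.

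So the cycle consists of maximal elements of $V$ of dimension at most 2. These lie in the molecule $\partial_2^-V$, contradicting (F4).

Submolecules of molecules over $P$ are again molecules over $P$. So Step 2 shows that $P$ has frame-acyclic molecules. ∎

**Proof of Theorem D.** In the first case of Proposition 6.2, all three properties fail. In the second case all three hold, by (F5) and Theorem B. By Lemma 6.1, each property is therefore $\Pi^0_1$-hard.

Whether a finite oriented graded poset is a molecule is decidable, by recursion on its closed subsets. Hence $\Gamma(U)$ is computable. By Theorem B(1), failure to be a polygraph is witnessed by a molecule over $P$ with disconnected $\Gamma(U)$, and such witnesses can be enumerated. So being a polygraph is also a $\Pi^0_1$ property. ∎
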